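\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of generic Arnold diffusion\\ in a priori chaotic symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a real-analytic exact symplectic map has a normally-hyperbolic invariant cylinder,
on which it is a twist map, and a transverse homoclinic cylinder. Gelfreich and Turaev proved that an open
and dense set of its real-analytic perturbations have trajectories which drift along the cylinder.
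We give a short proof of their theorem. The main step compares two invariant curves by means of
the largest area enclosed between them.
\end{abstract}

\section{Introduction}

In a Hamiltonian system with more than two degrees of freedom the KAM tori do not separate an energy level,
and Arnold \cite{Arnold} showed by an example that trajectories can drift past them. The usual geometric
setting for this drift is a normally-hyperbolic invariant cylinder whose stable and unstable manifolds
intersect transversely. A homoclinic excursion acts on the cylinder by the scattering map of Delshams,
de la Llave and Seara \cite{DLS}. The work of Moeckel \cite{Moeckel} and Le Calvez \cite{LeCalvez}
identifies what can stop the drift: an essential curve preserved by all the maps that act on the cylinder.

In the smooth category such curves can be removed by a perturbation which is supported near the homoclinic
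orbits and does not affect the cylinder \cite{CY,NP}. An analytic perturbation cannot be localised,
and it moves the very curves it is meant to break. Gelfreich and Turaev \cite{GT} overcame this difficulty in
the {\em a priori chaotic} case, where the unperturbed map already has a transverse homoclinic cylinder.
Their central step is a combinatorial argument with eight scattering maps, which Clarke and Turaev
\cite{CT} later applied, again with eight maps, to convex billiards. The analytic genericity results of
\cite{CdlL,DZ,Paradela} concern perturbations of integrable systems or of direct products.
We know of no other proof of the theorem of \cite{GT}.

\medskip

In this paper we prove that theorem in full by a shorter route. We keep the scheme of \cite{GT}: construct
secondary homoclinic cylinders, include the map in a two-parameter family, and show that
the two parameters are Lipschitz functions of the height of a common invariant curve.
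The three laborious parts of the original proof are replaced.

The first is the Lipschitz estimate. In \cite{GT} the common invariant curves are covered by finitely many thin
cylinders, which are cleared one at a time by following the lobes between two curves through compositions
of eight maps. We use a single number, the largest signed area between the two curves over an arc of the circle.
An exact symplectic map which keeps both curves graphs cannot increase this number. But if the curves cross,
one of three sinusoidal displacements, $120^\circ$ apart in phase, does increase it. Thus three maps,
each applied once, dispose of all the curves together (Lemma~\ref{Le:lobe}).

The second is shadowing. We do not need the boundary value problem near the cylinder, the coding of orbits,
or orbits of an iterated function system. We apply Birkhoff's theorem directly to the part of the cylinder
that can be reached from a given open set (Proposition~\ref{Pr:barrier}). One lambda-lemma
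serves both for this and for the secondary cylinders.

The third is the construction of the perturbation. Its vector field need not be tangent to the homoclinic
cylinder, so we only have to extend a function from a surface (Lemma~\ref{Le:family}).

\medskip

Several of our tools are known. The exactness of scattering maps and the formula for their first variation
are due to \cite{DLS}. Lambda-lemmas have long been used to build transition chains (see \cite{Sabbagh}),
and Poincar\'e recurrence is used for shadowing in \cite{GT} and by Gidea, de la Llave and Seara \cite{GLS}.
We prove the versions we need. The passage from a smooth family to an analytic one follows Broer and
Tangerman \cite{BT}. For two graphs with zero total area between them, our number is the spectral distance
of Viterbo \cite{Viterbo}, although we use nothing from that theory. Beyond textbook facts we quote only
the basic theory of normal hyperbolicity and Birkhoff's theorem, as does \cite{GT}.

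\section{Set up and statement of the result}\label{Se:setup}

Let $\Sigma\subseteq\mathbb R^{2d}$, $d\ge2$, be open, and let $\Phi:\Sigma\to\mathbb R^{2d}$ be a real-analytic
diffeomorphism onto its image. Put $\vartheta=p\,dq$ and $\Omega=d\vartheta$. We suppose that $\Phi$ is
{\em exact symplectic}, that is, it preserves the integrals of $\vartheta$ over closed curves.

Let $A\subset\Sigma$ be a smooth compact two-dimensional cylinder such that $A$ and each of its boundary curves
are invariant, and put $F_0=\Phi|_A$. We suppose that $A$ is {\em symmetrically normally-hyperbolic}:
over $A$ there is a continuous invariant splitting $\mathbb R^{2d}=T_vA\oplus N^s_v\oplus N^u_v$ such that,
in suitable norms,
\begin{equation}\label{Eq:rates}
\|F_0'\|,\ \|(F_0')^{-1}\|<\alpha,\qquad
\|\Phi'|_{N^s}\|,\ \|(\Phi'|_{N^u})^{-1}\|<\lambda,\qquad
\alpha^2\lambda<1<\alpha .
\end{equation}
We also suppose that $F_0$ has the {\em twist property}: in some $C^1$ coordinates $(\varphi,y)$, where
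$\varphi\in\mathbb S^1=\mathbb R/2\pi\mathbb Z$, the cylinder is a strip between two graphs over $\mathbb S^1$, and
$F_0:(\varphi,y)\mapsto(\bar\varphi,\bar y)$ satisfies $\partial\bar\varphi/\partial y\ne0$.

We use the following standard consequences of (\ref{Eq:rates}), see \cite{Fenichel,HPS,DLS}.
\begin{itemize}
\item[{[N1]}] The cylinder $A$ lies in a locally invariant $C^2$ cylinder $\tilde A$ without boundary, which
has $C^2$ local stable and unstable manifolds $W^{s}_{loc}$ and $W^u_{loc}$. They carry invariant $C^1$ foliations.
The leaves $E^{ss}_v$ and $E^{uu}_v$ through $v\in A$ are tangent to $N^s_v$ and $N^u_v$ and depend
continuously on $v$ in the $C^2$ topology. Their points approach the orbit of $v$ at the rate $O(\lambda^n)$,
in forward and backward time respectively.
\item[{[N2]}] All of this, including (\ref{Eq:rates}), persists under $C^\infty$-small perturbations, and the
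perturbed $\tilde A$ contains every orbit that stays close to $A$. The manifolds and the projections along the leaves
vary continuously in the $C^1$ topology. For a smooth family $\Phi_\mu$ they are $C^1$ jointly in the point and in $\mu$,
and as such they depend continuously on the family.
\end{itemize}
The assertion about families is the same theory applied to the map $(x,\mu)\mapsto(\Phi_\mu(x),\mu)$.
We extend the leaves by iteration, and denote by $W^s$ and $W^u$ the unions of the leaves over $\inte A$.
These are injectively immersed manifolds, and the projections $\pi^{s,u}:W^{s,u}\to\inte A$ along the leaves
are $C^1$ submersions which commute with $\Phi$.

\medskip

A {\em homoclinic section} over an open set $V\subseteq\inte A$ assigns to each $v\in V$ a point
$b(v)\notin A$ at which $E^{uu}_v$ crosses $W^s$ transversely, so that $b$ is continuous as a map to $W^u$ and to $W^s$.
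By the implicit function theorem, a section is $C^1$ and is locally determined by its value at one point.
Over compact subsets of $V$ it persists under perturbations, with the dependence described in [N2].
The {\em scattering map} of the section is $F_b=\pi^s\circ b:V\to\inte A$.

An {\em essential curve} is a non-contractible simple closed curve, and a {\em sub-cylinder} is the closed region
between two disjoint essential curves. A section is {\em simple} relative to a sub-cylinder if it is defined
in a neighbourhood of it, and on the sub-cylinder $F_b$ is injective and takes essential curves to essential curves.
The image of the sub-cylinder under $b$ is then called a {\em homoclinic cylinder}.

Given a homoclinic cylinder, let $K\subset\Sigma$ be a compact neighbourhood of $A$ containing all its iterates.
Let $Q$ be a compact complex neighbourhood of $K$ to which $\Phi$ extends holomorphically.
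We denote by $\mathcal V$ an open neighbourhood of $\Phi$ among the real-analytic exact symplectic maps
holomorphic on $Q$, in the topology of uniform convergence on $Q$. We say that $A$ {\em persists} in $\mathcal V$
if every map in $\mathcal V$ has two disjoint essential invariant curves which depend continuously on the map
and form $\partial A$ for $\Phi$. By [N2] they bound an invariant cylinder in the perturbed $\tilde A$.
We call it $A$ again, and write $F_0$ for the map on it.
Finally, a map {\em connects} $U^-$ to $U^+$ if some forward orbit starting in $U^-$ visits $U^+$.

\begin{theorem}[main theorem; Gelfreich and Turaev \cite{GT}]\label{Thm:main}
Let $\Phi$ and $A$ be as above, and let $\bar A\subseteq\hat A\subset\inte A$ be invariant sub-cylinders.
Let $b$ be a homoclinic section, simple relative to $\hat A$, with $F_b(\bar A)\subseteq\hat A$.
Let $\mathcal V$ be a sufficiently small neighbourhood of $\Phi$ in which $A$ persists.
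Let $\gamma^-,\gamma^+\subset A$ be essential curves which depend continuously on the map in $\mathcal V$
and bound $\bar A$ for $\Phi$. Then there is an open and dense set $\tilde{\mathcal V}\subseteq\mathcal V$
such that every map in $\tilde{\mathcal V}$ connects every open neighbourhood $U^-$ of $\gamma^-$
to every open neighbourhood $U^+$ of $\gamma^+$.
\end{theorem}

\begin{remark}{\em
This is Theorem 2.1 of the 2014 preprint version of \cite{GT}. There the hypotheses are stated for a homoclinic
cylinder $B$. Conditions [S1]--[S3] of that paper make $b=(\pi^u|_B)^{-1}$ a simple section, and the condition
$W^u(\bar A)\cap B\subset W^s(\hat A)$ means $F_b(\bar A)\subseteq\hat A$.}
\end{remark}

We restrict all maps to an open neighbourhood of $K$ whose closure lies in $\Sigma\cap\inte Q$.
This can only remove connecting orbits. By the Cauchy estimates, the maps in $\mathcal V$ are now $C^\infty$-close to $\Phi$.
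We also extend $\varphi$ and $y$ to $C^1$ functions near $A$ in $\mathbb R^{2d}$. They identify all the perturbed
cylinders $\tilde A$ with one strip, slightly wider than $A$, on which the twist property holds.

The proof goes as follows. In Section~\ref{Se:local} we find three homoclinic cylinders with disjoint orbits.
In Section~\ref{Se:transport} we show that only a common invariant Lipschitz graph of their scattering maps
can prevent the connection. In Section~\ref{Se:destroy} we remove all such graphs by an arbitrarily small analytic perturbation.

\section{Estimates near the normally-hyperbolic cylinder}\label{Se:local}

The two lemmas of this section hold for every map in $\mathcal V$, which we denote by $\Phi$ in their
statements and proofs.

\subsection{Exactness of scattering maps}

\begin{lemma}\label{Le:exact}
The projections $\pi^s$ and $\pi^u$ preserve the integrals of $\vartheta$ over closed Lipschitz curves
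in $W^s$ and $W^u$, respectively.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a curve in $W^s$. The curves $(p,q)=\Phi^n\gamma$ and $(\hat p,\hat q)=\Phi^n\pi^s\gamma$
are pointwise $O(\lambda^n)$-close. Their lengths are $O(\alpha^n)$, because $\|\Phi'|_{TW^s_{loc}}\|<\alpha$ near $A$.
Since $\Phi$ is exact,
$$
\oint_\gamma\vartheta-\oint_{\pi^s\gamma}\vartheta
=\oint(p-\hat p)\,dq-\oint(q-\hat q)\,d\hat p=O((\alpha\lambda)^n).
$$
Now let $n\to\infty$. For $\pi^u$ use $\Phi^{-1}$.
\end{proof}

By the Stokes formula,
\begin{equation}\label{Eq:form}
(\pi^s)^*\Omega=\Omega|_{W^s},\qquad(\pi^u)^*\Omega=\Omega|_{W^u}.
\end{equation}
So the leaves $E^{ss}$ are $\Omega$-orthogonal to $W^s$, and the leaves $E^{uu}$ to $W^u$.
In particular $T_vA$ is $\Omega$-orthogonal to its complement $N^s_v\oplus N^u_v$, and therefore
$$\Omega|_A=\rho\,dy\wedge d\varphi$$
with a continuous non-vanishing density $\rho$. Changing the signs of the coordinates if necessary,
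we assume that $\gamma^+$ lies above $\gamma^-$ and that $\rho>0$. Areas are measured with this form, which $F_0$ preserves.

Since $\pi^u\circ b=\mathrm{id}$, the lemma shows that every scattering map is exact.
Hence it preserves $\Omega|_A$ and is an orientation-preserving local diffeomorphism.

\subsection{A lambda-lemma with a rate}

\begin{lemma}\label{Le:lambda}
Let $b$ be a homoclinic section over $V$, and let $V_0\subset V$ be compact. Let $D$ be a $C^1$ disc of dimension
$\dim N^u$ which crosses $W^s$ transversely at a point $x\in E^{ss}_v$. If $n$ is large enough and
$w=F_0^n(v)\in V_0$, then $\Phi^n(D)$ crosses $W^s$ transversely at a point $x_n$ such that
$$
\dist(x_n,b(w))+\dist(\pi^s(x_n),F_b(w))=O((\alpha\lambda)^n).
$$
If $(D,x)$ runs over a compact $C^1$-continuous family, then the threshold for $n$ and the estimate are uniform,
and $x_n\in W^s$ depends continuously on $(D,x)$.
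\end{lemma}

\begin{proof}
Near each point $a\in A$ take the affine coordinates $\xi\in T_aA\oplus N^s_a$, $\zeta\in N^u_a$ centred at $a$.
Then $W^s_{loc}$ is a graph over $\xi$ and the local leaf $E^{uu}_a$ is a graph over $\zeta$.
Subtracting the two graph functions, we get uniformly $C^2$ charts in which $W^s_{loc}=\{\zeta=0\}$ and $E^{uu}_a=\{\xi=0\}$.
In the charts at $a$ and $F_0(a)$, the map $\Phi:(\xi,\zeta)\mapsto(\bar\xi,\bar\zeta)$ satisfies
$\bar\xi(0,\zeta)=0$ and $\bar\zeta(\xi,0)=0$. Hence, for some constant $M$,
\begin{equation}\label{Eq:cross}
\|\partial_\zeta\bar\xi\|\le M|\xi|,\qquad\|\partial_\xi\bar\zeta\|\le M|\zeta|.
\end{equation}
At the origin $\|\partial_\xi\bar\xi\|<\alpha$ and $\|(\partial_\zeta\bar\zeta)^{-1}\|<\lambda$,
with a margin independent of $a$. Fix $\delta>0$ so small that this margin absorbs the terms $O(\delta)$ below,
and $M\delta\le1-\alpha\lambda$.

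After replacing $D$, $x$ and $v$ by a fixed iterate, we may assume that $\Phi^n(x)=(\xi_n,0)$ in the chart at $F_0^n(v)$,
with $|\xi_n|\le\delta\lambda^n$ for all $n\ge0$. By transversality, a piece of $D$ around $x$ is a graph
$\xi=g_0(\zeta)$, $|\zeta|\le r$, with $\|g_0'\|\le s$. We may take $s\ge1$ and $rs\le\delta$.

Suppose that $\Phi^n(D)$ contains the graph of a function $g_n$ on the same ball, with $g_n(0)=\xi_n$ and
$s_n=\sup\|g_n'\|\le s$. Then $|g_n|\le\delta\lambda^n+rs_n\le2\delta$. The map
$\zeta\mapsto\bar\zeta(g_n(\zeta),\zeta)$ sends $0$ to $0$, and by (\ref{Eq:cross}) its derivative is
$O(\delta)$-close to $\partial_\zeta\bar\zeta(0,0)$. So it expands distances by at least $\lambda^{-1}$ and its image
covers the ball of radius $r$. Therefore $\Phi^{n+1}(D)$ contains the graph of a function $g_{n+1}$ on that ball,
with $g_{n+1}(0)=\xi_{n+1}$ and
$$
s_{n+1}\le\lambda\bigl(s_n\sup\|\partial_\xi\bar\xi\|+M(\delta\lambda^n+rs_n)\bigr)
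\le\alpha\lambda s_n+M\delta\lambda^n\le s .
$$
This completes the induction. As $\alpha>1$, the recursion gives $s_n=O((\alpha\lambda)^n)$, and so
$\|g_n\|_{C^1}=O((\alpha\lambda)^n)$.

Fix $m$ such that, for all $w\in V_0$, the point $\Phi^{-m}b(w)$ lies in the piece $\{\xi=0,\ |\zeta|<r/2\}$ of the leaf
through $F_0^{-m}(w)$. At this point the leaf crosses $W^s$ transversely, uniformly in $w$. For $w=F_0^n(v)$ the graph of $g_{n-m}$
lies in the same chart and is $O((\alpha\lambda)^n)$-close to the leaf in $C^1$. By the implicit function theorem,
it has a locally unique transverse crossing with $W^s$, at a distance $O((\alpha\lambda)^n)$ from $\Phi^{-m}b(w)$ within $W^s$.
Let $x_n$ be the image of this crossing under $\Phi^m$. For a compact family of discs all the constants can be chosen in common,
and every step is continuous in $(D,x)$.
\end{proof}

\subsection{Three secondary homoclinic cylinders}

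We return to the unperturbed map $\Phi$ of Theorem~\ref{Thm:main}.

\begin{proposition}\label{Pr:three}
There are three homoclinic sections $b_1,b_2,b_3$, simple relative to $\bar A$, whose scattering maps are homotopic
to the identity on $\bar A$, and such that the cylinders $\Phi^k(b_j(\bar A))$, $k\in\mathbb Z$, $j=1,2,3$, are pairwise disjoint.
\end{proposition}

\begin{proof}
Put $S=F_b$. A local diffeomorphism which is injective on a compact set is injective near it, so $S$ is injective on
a compact neighbourhood $V_0$ of $\hat A$. For $v\in V_0$ let $D_v\subset E^{uu}_v\setminus A$ be a small closed disc centred at $b(v)$.
It crosses $W^s$ transversely on the leaf through $S(v)$. The open set
$$V_n=\{v\in\inte V_0:\ F_0^nS(v)\in\inte V_0\}$$
contains $\bar A$, because $S(\bar A)\subseteq\hat A$ and $\hat A$ is invariant.
For large $n$ and $v\in V_n$, apply Lemma~\ref{Le:lambda} to $D_v$ and put $\beta_n(v)=\Phi^{-n}(x_n)\in D_v$.
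Then $\beta_n$ is a homoclinic section over $V_n$, and its scattering map $S_n$ satisfies
\begin{equation}\label{Eq:close}
\dist(F_0^nS_n,\,P_n)=O((\alpha\lambda)^n),\qquad\mbox{where }P_n=SF_0^nS .
\end{equation}
The map $S$ acts on the first homology of the cylinder by $\pm1$, and $F_0$ acts by $1$.
Hence $P_n$, and with it $S_n$, is homotopic to the identity on $\bar A$.

\smallskip

{\em Injectivity.} The map $P_n$ is injective, so it suffices to show that $T_n=F_0^nS_nP_n^{-1}$ is injective on $P_n(\bar A)$.
The map $S^{-1}$ is defined and Lipschitz on a fixed neighbourhood of $S(\hat A)$, and $\|(F_0^{-n})'\|\le\alpha^n$.
Thus the domain $P_n(V_n)$ of $T_n$ contains the disc $\Delta_z$ of radius $c\alpha^{-n}$ about each $z\in P_n(\bar A)$,
with $c>0$ independent of $n$. By (\ref{Eq:close}) and $\alpha^2\lambda<1$, the map $T_n$ moves points by $o(\alpha^{-n})$.
So for large $n$ all preimages of $T_n(z)$ lie inside $\Delta_z$, and $T_n(\partial\Delta_z)$ winds once around $T_n(z)$.
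As $T_n$ is an orientation-preserving local diffeomorphism, each preimage contributes $1$ to this winding number.
Hence $z$ is the only preimage.

\smallskip

{\em Disjointness.} Each $\Phi^k\beta_nF_0^{-k}$ is again a section near $\bar A$. If the images of $\bar A$ under two sections meet,
then they coincide, since the set where the sections agree is open and closed in $\bar A$. The iterates of $\beta_n(\bar A)$ tend to $A$
in both directions of time, so they cannot repeat and are pairwise disjoint. It remains to find three values of $n$
which give different orbits of cylinders.

Take a neighbourhood $Z$ of $A$ whose closure misses all the discs $D_v$. Only finitely many iterates of $\beta_n(\bar A)$
are not contained in $Z$, and the time between the first and the last of them depends on the orbit only. For large $n$ this time
is at least $n$, since both $\beta_n(\bar A)$ and $\Phi^n\beta_n(\bar A)$ lie outside $Z$. So infinitely many different orbits occur.
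\end{proof}

Write $F_j=F_{b_j}$. Fix a sub-cylinder $A'\subset\inte A$ which is a small neighbourhood of $\bar A$, and put $B_j=b_j(A')$.
We regard $A'$ as a fixed set in the coordinates $(\varphi,y)$. If $A'$ and $\mathcal V$ are small enough,
then the following holds for every $\tilde\Phi\in\mathcal V$.
\begin{itemize}
\item[{[H1]}] We have $\gamma^\pm\subset A'\subset\inte A$. The sections $b_j$ are defined near $A'$, and the maps $F_j:A'\to\inte A$
are injective, exact and homotopic to the identity.
\item[{[H2]}] The cylinders $\tilde\Phi^k(B_j)$, $k\in\mathbb Z$, $j=1,2,3$, are pairwise disjoint.
\end{itemize}
Indeed, [H2] amounts to finitely many open conditions, because $\tilde\Phi^k(B_j)$ tends to $A$ uniformly as $k\to\pm\infty$.

\section{Transport along the cylinder and obstruction curves}\label{Se:transport}

We use Birkhoff's theorem in the following form, see \cite[Chapter I]{Herman} and \cite{MF}.

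\begin{theorem}[Birkhoff]\label{Thm:Birkhoff}
Let $\Gamma\subset A$ be a compact connected set which contains an essential curve and is invariant under the area-preserving
twist map $F_0$. Then the boundary of the upper component of $(\mathbb S^1\times\mathbb R)\setminus\Gamma$ is the graph of
an $L$-Lipschitz function of $\varphi$. The constant $L$ depends only on upper bounds for $\|F_0'\|$, $\|(F_0')^{-1}\|$ and
$|\partial\bar\varphi/\partial y|^{-1}$.
\end{theorem}

The theorem is often stated for the boundary of an invariant open annulus; the upper component is an annulus because $\Gamma$ is connected.
We fix one $L$ for all maps in $\mathcal V$. An {\em obstruction curve} is the graph of an $L$-Lipschitz function
which lies in $A'$ and is invariant under $F_1$, $F_2$ and $F_3$.

\begin{proposition}\label{Pr:barrier}
If $\tilde\Phi\in\mathcal V$ does not connect some open neighbourhood $U^-$ of $\gamma^-$ to some open neighbourhood $U^+$ of $\gamma^+$,
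then it has an obstruction curve.
\end{proposition}

\begin{proof}
Let $O$ be the union of the forward iterates of $U^-$. It is open and misses $U^+$. Put
$$W=\pi^s(O\cap W^s),\qquad R=\overline W\subseteq A.$$
The set $W$ is open in $A$ and contains $\gamma^-$, and $F_0(W)\subseteq W$. Since $F_0(W)$ has the same finite area as $W$,
it is dense in $W$, and so $F_0(R)=R$. By the Poincar\'e theorem, the $F_0$-recurrent points are dense in $W$.

Let $v\in W$ be recurrent, say $F_0^{n_i}(v)\to v$ with $n_i\to\infty$, and take $x\in O\cap E^{ss}_v$.
Then $\tilde\Phi^{n_i}(x)\to v$, so $v\notin U^+$. If $v$ lies in the domain of $b_j$, apply Lemma~\ref{Le:lambda}
to a disc $D\subset O$ through $x$, transverse to $W^s$. It gives points $x_{n_i}\in O\cap W^s$ with
$\pi^s(x_{n_i})\to F_j(v)$, so $F_j(v)\in R$. Such points $v$ are dense in $R$, and therefore
\begin{equation}\label{Eq:R}
R\cap\gamma^+=\emptyset,\qquad F_j(R\cap A')\subseteq R .
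\end{equation}

Let $\Gamma$ be the connected component of $R$ which contains $\gamma^-$. The curve $F_0(\gamma^-)$ meets $\gamma^-$,
because the two curves have the same area below them in $A$. Hence $F_0(\Gamma)=\Gamma$.
By Theorem~\ref{Thm:Birkhoff}, the set $\Gamma$ contains an $L$-Lipschitz graph $C$ and has no points above it.
By (\ref{Eq:R}), $\Gamma$ lies below $\gamma^+$. Thus $C$ lies between $\gamma^-$ and $\gamma^+$, and $C\subset A'$.

By [H1], $F_j(C)$ is an essential curve with the same area below it as $C$. In particular it meets $C$.
It is also a connected subset of $R$, by (\ref{Eq:R}). So it lies in $\Gamma$ and has no points above $C$.
The equality of the areas now gives $F_j(C)=C$.
\end{proof}

Let $\tilde{\mathcal V}$ be the set of maps in $\mathcal V$ which have no obstruction curve. By the proposition, they have
the property claimed in Theorem~\ref{Thm:main}. The set $\tilde{\mathcal V}$ is open. Indeed, if maps with obstruction curves converge in $\mathcal V$,
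then a subsequence of the curves converges by the Arzel\`a--Ascoli theorem, and its limit is an obstruction curve of the limit map.
It remains to prove density.

\section{Destruction of the obstruction curves}\label{Se:destroy}

\begin{theorem}\label{Thm:dense}
The set $\tilde{\mathcal V}$ is dense in $\mathcal V$.
\end{theorem}

Consider the three unit vectors
$$e_j(\varphi)=\Bigl(\cos\bigl(\varphi+\tfrac{2\pi j}3\bigr),\ \sin\bigl(\varphi+\tfrac{2\pi j}3\bigr)\Bigr),\qquad j=1,2,3.$$
Every direction in the plane is within $60^\circ$ of one of them, so
\begin{equation}\label{Eq:three}
\max_j\ \nu\cdot e_j(\varphi)\ge|\nu|/2\qquad\mbox{for all }\nu\in\mathbb R^2,\ \varphi\in\mathbb S^1 .
\end{equation}
Let $\Phi_\mu$ be a smooth family of maps with $\mu\in\mathbb R^2$ and $\Phi_0\in\mathcal V$. Denote its scattering maps,
in the coordinates $(\varphi,y)$, by $F_j^\mu=(\Psi_j,Y_j)$, and its area density by $\rho_\mu$. We require that
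\begin{equation}\label{Eq:cond}
\bigl|\rho_0\,\partial_\mu Y_j-e_j(\Psi_j)\bigr|+L\rho_0\,\bigl|\partial_\mu\Psi_j\bigr|<\frac14
\qquad\mbox{at }\mu=0,\quad\mbox{for all }v\in A',\ j=1,2,3,
\end{equation}
where $\rho_0$ is evaluated at $F^0_j(v)$. Roughly speaking, changing the parameter by $\nu$ should shift the image of $F_j$
vertically by $\nu\cdot e_j/\rho_0$.

\begin{lemma}\label{Le:lobe}
Let a family $\Phi_\mu\in\mathcal V$ satisfy (\ref{Eq:cond}), and let $\mu$ and $\nu$ be small enough.
If $C=\{y=f(\varphi)\}$ is an obstruction curve of $\Phi_\mu$ and $C^*=\{y=f^*(\varphi)\}$ is an obstruction curve
of $\Phi_{\mu+\nu}$, then
$$|\nu|\le4\,(\sup\rho_{\mu+\nu})\,|f(\varphi)-f^*(\varphi)|\qquad\mbox{for all }\varphi\in\mathbb S^1 .$$
\end{lemma}

\begin{proof}
Assume $\nu\ne0$, and write $G_j=F_j^{\mu+\nu}$ and $\rho=\rho_{\mu+\nu}$. The map $G_j$ preserves $C^*$ and slightly displaces $C$.

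\smallskip

{\em The displacement.} The curve $t\mapsto F^\mu_j(t,f(t))$ runs along $C$ in the positive direction with speed bounded away from zero.
The slope of $C$ is at most $L$, so the $\varphi$-component of the velocity exceeds, almost everywhere, a positive constant
independent of $C$ and $\mu$. Since $G_j$ is $C^1$-close to $F_j^\mu$, the curve $G_j(C)$ is also a graph, $y=f_j(\varphi)$. Put
$$
u(\varphi)=\int_{f^*(\varphi)}^{f(\varphi)}\rho\,dy,\qquad
w_j(\varphi)=\int_{f(\varphi)}^{f_j(\varphi)}\rho\,dy .
$$
Thus $u$ measures the gap between $C$ and $C^*$, and $u+w_j$ measures the gap between their images $G_j(C)$ and $G_j(C^*)=C^*$.

For $v\in C$ write $F_j^\mu(v)=(\psi,f(\psi))$ and $G_j(v)=(\varphi,f_j(\varphi))$. Then
$$
f_j(\varphi)-f(\psi)=\nu\cdot\partial_\mu Y_j+o(|\nu|),\qquad
|f(\psi)-f(\varphi)|\le L|\partial_\mu\Psi_j|\,|\nu|+o(|\nu|),
$$
where the derivatives are taken at $v$ and the parameter value $0$, and the remainders are uniform in $v$ and $C$ as $(\mu,\nu)\to0$.
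Multiplying by $\rho$ and using (\ref{Eq:cond}), we get the first of the relations
\begin{equation}\label{Eq:w}
|w_j(\varphi)-\nu\cdot e_j(\varphi)|\le|\nu|/4,\qquad\int_{\mathbb S^1}w_j\,d\varphi=0 .
\end{equation}
The second one is the exactness of $G_j$.

Call a closed arc $I\subseteq\mathbb S^1$ {\em proper} if it is neither a point nor the whole circle. We claim that
\begin{equation}\label{Eq:signs}
\min_j\int_Iw_j\,d\varphi<0<\max_j\int_Iw_j\,d\varphi\qquad\mbox{for every proper arc }I .
\end{equation}
As $w_j$ has zero mean, we may pass to the complementary arc and assume that $I$ has length $\ell\le\pi$. Let $m$ be its midpoint.
By (\ref{Eq:three}), for some $j$
$$\int_I\nu\cdot e_j\,d\varphi=2\sin(\ell/2)\;\nu\cdot e_j(m)\ge\frac{\ell|\nu|}{\pi}>\frac{\ell|\nu|}4 .$$
Then $\int_Iw_j\,d\varphi>0$ by (\ref{Eq:w}). Applying (\ref{Eq:three}) to $-\nu$ gives the other sign.

\smallskip

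{\em The largest enclosed area.} Suppose that $\int_{\mathbb S^1}u\,d\varphi\le0$. In the opposite case the argument is the same,
with $-u$ and $-w_j$ in place of $u$ and $w_j$. For a continuous function $h$ on the circle put
$$\sigma(h)=\max_I\int_Ih\,d\varphi\ \ge0,$$
where $I$ runs over all closed arcs. Note that $\sigma(h)=0$ if and only if $h\le0$. If $\sigma(h)>0$ and the mean of $h$ is not positive,
then a maximising arc is proper, so $h$ vanishes at both its ends. We claim that
\begin{equation}\label{Eq:sigma}
\sigma(u+w_j)\le\sigma(u),\qquad j=1,2,3 .
\end{equation}
We may assume that $\sigma(u+w_j)>0$. Let $I$ be a maximising arc for $u+w_j$. The graphs $G_j(C)$ and $G_j(C^*)$ meet over both ends of $I$,
so their pieces over $I$ form a loop. By the Stokes formula, the integral of $\vartheta$ over this loop is $\int_I(u+w_j)\,d\varphi$.
The map $G_j$ is injective and preserves the direction along both curves. Hence the preimage of the loop consists of two pieces of $C$ and $C^*$
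with common ends, which lie over one and the same arc $J$. Since $G_j$ is exact,
$$\sigma(u+w_j)=\int_I(u+w_j)\,d\varphi=\int_Ju\,d\varphi\le\sigma(u),$$
which proves (\ref{Eq:sigma}).

If $\sigma(u)$ were positive, it would be attained on a proper arc. By (\ref{Eq:signs}), adding one of the $w_j$ would increase the integral
over that arc, contrary to (\ref{Eq:sigma}). So $\sigma(u)=0$, and (\ref{Eq:sigma}) gives $u+w_j\le0$ for every $j$.
By (\ref{Eq:three}) and (\ref{Eq:w}), $u\le-\max_jw_j\le-|\nu|/4$ everywhere, and the lemma follows.
\end{proof}

\begin{lemma}\label{Le:family}
Every $\tilde\Phi\in\mathcal V$ belongs to an analytic family $\Phi_\mu\in\mathcal V$, with $\Phi_0=\tilde\Phi$,
which satisfies (\ref{Eq:cond}).
\end{lemma}

\begin{proof}
For $H=(H_1,H_2):\mathbb R^{2d}\to\mathbb R^2$ let $X_\mu$ be the time-one map of the Hamiltonian $\mu\cdot H$, and put
$\Phi_\mu=X_\mu\circ\tilde\Phi$. The vector field $Z_i$ of $H_i$ is defined by $\Omega(Z_i,\cdot)=dH_i$.

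First let $H$ be smooth and supported in a small neighbourhood of $B_1\cup B_2\cup B_3$. By [H2], we may assume that the support misses $A$
and all $\tilde\Phi^k(B_j)$ with $k\ne0$. Then the map does not change near $A$. Near a point $b_j(v)$, $v\in A'$, the manifold $W^s$
and the projection $\pi^s$ do not change either, while the leaf $E^{uu}_v$ is replaced by its image under $X_\mu$.
So the derivative $\dot b$ of $b_j(v)$ with respect to $\mu_i$ at $\mu=0$ is tangent to $W^s$, and $\dot b-Z_i$ is tangent to $E^{uu}_v$.
A vector $\eta$ tangent to $B_j$ is tangent to both $W^s$ and $W^u$, so (\ref{Eq:form}) gives
$$\Omega(d\pi^s\dot b,\,d\pi^s\eta)=\Omega(\dot b,\eta)=\Omega(Z_i,\eta)=dH_i(\eta).$$
Here $d\pi^s\dot b=\partial_{\mu_i}F_j^\mu(v)$. In terms of the function $h_j=H\circ(\pi^s|_{B_j})^{-1}$ on $F_j(A')$, this identity reads
$$\rho_0\,\partial_\mu Y_j=\partial_\varphi h_j,\qquad\rho_0\,\partial_\mu\Psi_j=-\partial_yh_j ,$$
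with $\rho_0$ and the derivatives of $h_j$ taken at $F_j(v)$. The left-hand side of (\ref{Eq:cond}) therefore vanishes
if $h_j$ is a primitive of $e_j(\varphi)$, which is a periodic function. This prescribes $H$ as a $C^1$ function on the three disjoint
compact $C^1$ surfaces $B_j$. Extend it to a $C^1$ function supported near them, and mollify. The resulting smooth $H$ satisfies (\ref{Eq:cond}).

By [N2], condition (\ref{Eq:cond}) survives when $H$ is changed by a $C^\infty$-small amount on a large ball. By the Weierstrass theorem,
we may thus take $H_i(x)=e^{-x\cdot x}p_i(x)$ with real polynomials $p_i$. These functions are entire and their real flows are complete.
So $X_\mu$ is a real-analytic exact symplectic diffeomorphism of $\mathbb R^{2d}$. For small $\mu$ it is holomorphic near the compact set
$\tilde\Phi(Q)$, and it tends to the identity there as $\mu\to0$. Hence $\Phi_\mu\in\mathcal V$ for small $\mu$,
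and $\Phi_\mu\to\tilde\Phi$ in $\mathcal V$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{Thm:dense}.}
Include a given map $\tilde\Phi\in\mathcal V$ in the family of Lemma~\ref{Le:family}. Let $\mathcal M$ be the set of those $\mu$ in a small disc
about the origin for which $\Phi_\mu$ has an obstruction curve $y=f(\varphi)$. By Lemma~\ref{Le:lobe}, the number $f(0)$ determines $\mu$,
and the correspondence $f(0)\mapsto\mu$ is Lipschitz. So $\mathcal M$ is a Lipschitz image of a subset of the line and has zero area.
Consequently $\Phi_\mu\in\tilde{\mathcal V}$ for arbitrarily small values of $\mu$. This proves Theorem~\ref{Thm:dense},
and with it Theorem~\ref{Thm:main}.\hfill$\Box$

\end{document}
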